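# The Highly Damped Spectrum of Kerr Black Holes and Its Missing Axisymmetric Overtones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high overtones of the Teukolsky equation on every rotating subextremal Kerr black hole, for every spin. For azimuthal number $m\neq0$ we prove the Keshet–Hod formula, and show that it accounts for all large frequencies whose separation constant grows at most linearly. For $m=0$ that formula puts the frequencies on the branch cut and does not decide whether they exist. We compute their exponentially small distance from the cut. It changes sign along the sequence, so that whole runs of overtones leave the physical sheet. For all but countably many values of $a/M$, asymptotically half of the predicted axisymmetric overtones are absent. The proof combines an exact monodromy identity with complex WKB estimates.

## 1. Introduction

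For fixed $0<a<M$, $s\in\frac12\mathbb Z$ and $m\in s+\mathbb Z$, put
$$
d=\sqrt{M^2-a^2},\quad r_\pm=M\pm d,\quad \Delta=(r-r_+)(r-r_-),\quad \kappa=\frac d{2Mr_+},\quad \Omega=\frac a{2Mr_+}.
$$
The radial Teukolsky equation [Te] is
$$
\Delta^{-s}(\Delta^{s+1}R')'+\Big(\frac{K^2-is\Delta'K}{\Delta}+4is\omega r-A-a^2\omega^2+2am\omega\Big)R=0, \tag{1.1}
$$
where $K=(r^2+a^2)\omega-am$. Throughout we write $k=i\omega$. The number $\mu=A+s$ must be an eigenvalue of
$$
L_k=-\partial_z(1-z^2)\partial_z+\frac{(m+sz)^2}{1-z^2}+a^2k^2z^2-2iaksz \tag{1.2}
$$
on $L^2(-1,1)$, with the Friedrichs boundary conditions.

Set $u=\Delta^{(s+1)/2}R$, $\theta=(k-im\Omega)/\kappa+s$ and $\beta=2Mk-s$. A solution is *ingoing* if $(r-r_+)^{(\theta-1)/2}u$ extends holomorphically to $r_+$. For $\operatorname{Im}\omega>0$, the outgoing solution is fixed by $u\sim e^{kr}r^\beta$ as $r\to+\infty$. It has two continuations to $\operatorname{Im}\omega<0$: the solution $u^+$, across the positive real axis, and the solution $u^-$, across the negative real axis. They differ, which produces a branch cut along the negative imaginary axis.

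A pair $(\omega,A)$ with $\operatorname{Im}\omega<0$ and $A+s\in\operatorname{Spec}L_k$ is a *quasinormal mode* if, for one choice of sign,
$$
u^\pm\text{ is ingoing}\quad\text{and}\quad\pm\operatorname{Re}\omega\ge0 .
$$
If $u^\pm$ is ingoing but $\pm\operatorname{Re}\omega<0$, the resonance lies on an unphysical sheet. We seek all quasinormal modes with $|\omega|$ large and $A=O(|\omega|)$.

### 1.1. Main results

Near the negative imaginary axis, the separation constants of size $O(|\omega|)$ form analytic branches
$$
A_j=(2j+1)ak+O(1),\qquad j=0,1,2,\dots
$$
(Lemma B.1). For $s=0$, $A_j$ is the prolate spheroidal eigenvalue with $\ell=|m|+j$.

The polynomial
$$
q(r)=(r^2+a^2)^2-a^2\Delta=r(r^3+a^2r+2Ma^2)
$$
has four simple zeros: $0$, a negative zero $r_0$, and $\zeta,\bar\zeta$ with $\operatorname{Im}\zeta>0$. Define the positive numbers
$$
I=\frac1\pi\int_{r_0}^0\frac{\sqrt{-q}}{\Delta}\,dr,\qquad D=\frac a{2\pi}\int_{r_0}^0\frac{dr}{\sqrt{-q}},\qquad F=\frac{2aM}\pi\int_{r_0}^0\frac{|r|\,dr}{\Delta\sqrt{-q}}, \tag{1.3}
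$$
and put $T=4M-I$. On $[r_0,0]$ we have $-q\le a^2\Delta\le\Delta^2$, and $|r_0|^3\le 2Ma^2$. Hence $I\le|r_0|/\pi<M$ and $T>3M$.

**Theorem 1 (The highly damped spectrum).**

(i) *Quantization.* Fix $j\ge0$ and take $A=A_j$. For all large integers $n$ there are frequencies $\omega^\pm_{j,n}$ at which $u^\pm$ is ingoing, and
$$
\omega^\pm_{j,n}=-\frac{mF}{T}-\frac iT\Big(n+\frac12-(2j+1)D\Big)+O(n^{-1}). \tag{1.4}
$$
If $m\ne0$, each large $n$ contributes exactly one quasinormal mode. Its frequency is $\omega^+_{j,n}$ if $m<0$ and $\omega^-_{j,n}$ if $m>0$.

(ii) *No other modes.* For every $C>0$, every quasinormal mode with $|A|\le C|\omega|$ and $|\omega|$ sufficiently large is one of the pairs $(\omega^\pm_{j,n},A_j)$.

Formula (1.4) is due to Keshet and Hod [KH], who derived it formally. For $m=0$ its leading terms lie on the cut. Whether these modes exist then depends on the sign of a real part that (1.4) does not resolve.

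Our main result determines this real part. Define
$$
w=2\operatorname{Re}\int_0^\zeta\frac{\sqrt q}{\Delta}\,dr,\qquad w_1=a\operatorname{Re}\int_0^\zeta\frac{dr}{\sqrt q}. \tag{1.5}
$$
The integrals are taken along the segment $[0,\zeta]$, with the branch $\sqrt q\sim-\sqrt{2Ma^2r}$ at $0$.

**Theorem 2 (Axisymmetric overtones).** Let $m=0$ and fix $j\ge0$. Then $w>0$, and $\omega^\pm_{j,n}=\pm\eta_n-i\gamma_n$ with $\gamma_n,\eta_n$ real and
$$
\eta_n=\frac{2(-1)^n}{\pi T}\,\sin(4\pi M\gamma_n)\,\sin^2\Big(\frac{\pi\gamma_n}{\kappa}\Big)\,e^{-w\gamma_n-(2j+1)w_1}\big(1+O(n^{-1})\big). \tag{1.6}
$$
The relative error is uniform, including at the zeros of the sines.

The index $n$ contributes two quasinormal modes if $\eta_n>0$, one purely imaginary frequency if $\eta_n=0$, and nothing if $\eta_n<0$. To read off the sign, put $\Theta_n=4M\gamma_n-n-\frac12$. By (1.4),
$$
(-1)^n\sin(4\pi M\gamma_n)=\cos\pi\Theta_n,\qquad \Theta_n=I\gamma_n-(2j+1)D+O(n^{-1}). \tag{1.7}
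$$

**Corollary 1.1.** Let $m=0$ and fix $j\ge0$.

(i) For every $0<a<M$, the large indices split into alternating runs of length $T/I+O(1)$. On the runs where $\cos\pi\Theta_n>0$, every index contributes a quasinormal mode. On the other runs, no index contributes a quasinormal mode off the imaginary axis.

(ii) For $a/M$ outside a countable set, the indices that contribute two modes have density $\frac12$. The indices that contribute no mode also have density $\frac12$.

**Remark 1.2.** The estimates are for fixed $a$, and we do not claim uniformity as $a\to0$ or $a\to M$. For $s\ne0$, some angular eigenvalues have been observed to grow quadratically along the imaginary axis [VC]. Our results do not concern those eigenvalues, and we do not identify $j$ with a spherical label $\ell$ when $s\neq 0$.

**Remark 1.3.** Conventions for the ingoing condition differ in the literature when $\theta$ is a positive integer. For large $n$ this affects only the purely imaginary frequencies with $\gamma_n\in\kappa\mathbb Z$.

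### 1.2. Interpretation of the results

The three $n$-dependent factors in (1.6) play different roles. The exponential holds the frequency close to the cut. The factor $\sin^2(\pi\gamma_n/\kappa)$ lets it touch the cut without crossing. The factor $\sin(4\pi M\gamma_n)$ carries it across.

Both kinds of contact appear in the computations of Cook and Zalutskiy [CZ]. As $a$ varies, their $m=0$ sequences form loops tangent to the axis, and many of them end or begin at frequencies with $4Mk\in\mathbb Z$.

**Example 1.4 (Rapid rotation).** As $a\to M$, quadrature gives $I\approx0.098M$, $D\approx0.30$ and $F/T\approx0.052/M$. The last value agrees with [KH]. For $j=0$, the leading term of (1.7) puts the first run of missing modes at about $33<4M\gamma<73$. For $\ell=2$ and $s=-2$, Cook and Zalutskiy expect the sequences with overtone numbers $27$ to $73$ not to return to the physical sheet. This comparison is only indicative, and no proof below uses it.

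### 1.3. Relation to earlier work

Leaver [Le] introduced the standard method for computing Kerr frequencies. Interest in high overtones grew after Hod [Ho] connected them with area quantization, and Motl and Neitzke [MN] derived the Schwarzschild asymptotics by a monodromy argument. For Kerr, the numerical studies [BCKO, BCY] led to the formal derivation of (1.4) by Keshet and Hod [KH]. Keshet and Neitzke [KN] extended that derivation to scattering amplitudes. Recently Hatsuda has developed a systematic high-overtone expansion [Ha1] and studied its crossover to the Schwarzschild regime [Ha2].

Our quantization condition is the monodromy condition of [MN, KH]. The contributions of Theorem 1 are a proof, including the global geometry of the contours, and the exclusion of other modes.

Modes on the cut were analyzed by Maassen van den Brink [Ma] and by Cook and Zalutskiy [CZ], who showed that they must be polynomial solutions. Kubota and Motohashi [KM] follow Kerr resonances across the cut numerically near the algebraically special frequencies. To our knowledge, neither (1.6) nor Corollary 1.1 has been obtained before, even formally.

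On the mathematical side, Stucker [St] and Gajic and Warnick [GW] give spectral definitions of Kerr quasinormal modes. Hitrik and Zworski [HZ] describe overdamped Schwarzschild modes in a sector adjacent to the real axis.

We use Olver's error bounds for the WKB approximation [Ol]. Relations between Stokes data and horizon monodromy were applied to black holes in [CLMR]. Klopp and Oltman [KO] pair an exact trace identity with WKB estimates of individual Wronskians for difference equations, and we use the same technique for the Teukolsky equation. The leading behavior of $A_j$ is known [BCC]; we include a proof valid in a complex sector.

### 1.4. Outline of the proof

**Exact reduction.** Section 2 expresses the conditions for $u^+$ and $u^-$ through two Wronskians. When the first condition holds, the trace of the monodromy at the inner horizon determines exactly how far the second is from holding.

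**Frequencies near the cut.** Section 3 constructs paths from infinity to a point between the horizons along which the WKB exponential is monotone. They give (1.4) without any analysis at turning points.

**Axisymmetric modes.** Section 4 estimates the one unknown quantity in the exact identity. It is a ratio of Wronskians in which no cancellation occurs, so leading-order WKB estimates determine the exponentially small number $\eta_n$.

**Frequencies away from the cut.** Section 5 excludes other modes, using a path that spirals into the event horizon.

Appendix A contains the WKB estimate, and Appendix B treats the angular operator.

### 1.5. Notation

| Symbol | Meaning | Defined in |
|---|---|---|
| $P$, $p$ | full and classical momentum | (2.1), §3.1 |
| $v$, $f$ | solutions recessive at $+\infty$ and at $r_+$ | §2.2 |
| $y_\uparrow$, $y_\downarrow$ | continuations of $y$ from $(r_+,\infty)$ through the upper and lower half-planes | §2.2 |
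| $\tau^\pm$, $\tilde\sigma$, $X$ | normalized Wronskians and their ratio | (2.5), (2.6) |
| $\Gamma$, $\Lambda$ | a cut from $\zeta$ to $\bar\zeta$, and a level curve | §3.1 |
| $x_1<x_2<x_3$ | real comparison points | §3.1 |
| $\mathcal S_\uparrow,\mathcal S_\downarrow,\Phi$ | primitives and a period of $P$ | §3.3 |

We write $W[y_1,y_2]=y_1y_2'-y_1'y_2$. The relation $\simeq$ means equality up to a factor $1+O(|k|^{-1})$.

## 2. Preliminary reductions

### 2.1. The normal form

Put $B=k(r^2+a^2)-iam+s(r-M)$. In terms of $u$, equation (1.1) becomes
$$
u''=\Big(P^2-\frac{d^2}{\Delta^2}\Big)u,\qquad \Delta^2P^2=B^2+\Delta\,(\mu-a^2k^2+2iamk-4skr). \tag{2.1}
$$
For $A=A_j$ we have
$$
\Delta^2P^2=k^2q+kq_1+q_2,\qquad q_1=(2j+1)a\Delta-4iamMr+s\big((r^2+a^2)\Delta'-4r\Delta\big). \tag{2.2}
$$
Here $q_2$ is a polynomial of degree at most two whose coefficients are bounded in $k$. If we know only that $|\mu|\le C|k|$, then (2.2) holds with $\mu/k$ in place of $(2j+1)a$.

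The exponents at $r_+$ are $(1\pm\theta)/2$, and those at $r_-$ are $(1\pm\theta_-)/2$, where
$$
\theta=\frac{B(r_+)}d,\qquad \theta_-=\frac{B(r_-)}d=\theta-4Mk-2s. \tag{2.3}
$$
At infinity, $P=k+\beta/r+O(r^{-2})$.

### 2.2. Solutions and monodromy

Let $\operatorname{Re}k>0$. By the theory of irregular singular points [Ol, Ch. 7], there are unique solutions with
$$
\begin{aligned}
v&\sim e^{-kr}r^{-\beta} &&\text{for }|\arg k+\arg r|<\tfrac{3\pi}2,\\
u^\pm&\sim e^{kr}r^{\beta} &&\text{for }|\arg k+\arg r\mp\pi|<\tfrac{3\pi}2 .
\end{aligned} \tag{2.4}
$$
They depend analytically on $(k,\mu)$, and the expansions may be differentiated. Rotating $k$ shows that $u^\pm$ are the two continuations of the outgoing solution described in the introduction. Also $W[v,u^\pm]=2k$.

We regard all solutions as functions on $(r_+,\infty)$. Let $\mathcal M$ denote continuation once counterclockwise around $r_+$ alone, and let $\mathcal N$ denote continuation once counterclockwise around a large circle. Both preserve Wronskians.

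For $\operatorname{Re}\theta>0$, let $f=(r-r_+)^{(1+\theta)/2}(1+O(r-r_+))$ be the Frobenius solution with the larger exponent. Then $\mathcal Mf=\xi f$, where $\xi=-e^{i\pi\theta}$. Define
$$
\tau^\pm=\frac{W[v,\mathcal M^{\pm1}u^\pm]}{2k},\qquad \tilde\sigma=\frac{W[v,\mathcal Nv]}{2k}. \tag{2.5}
$$

**Lemma 2.1.** Suppose that $\operatorname{Re}\theta>0$ and $W[v,f]\ne0$. Then $u^\pm$ is ingoing if and only if $\tau^\pm=\xi^{\mp1}$.

*Proof.* For any solution $y$, the function $(r-r_+)^{(\theta-1)/2}y$ is bounded in sectors at $r_+$. It therefore extends holomorphically exactly when it is single-valued, that is, when $\mathcal My=\xi^{-1}y$.

Since $\mathcal Mf=\xi f$ and $\det\mathcal M=1$, the range of $\mathcal M^{\pm1}-\xi^{\mp1}$ lies in $\mathbb Cf$. Hence $(\mathcal M^{\pm1}-\xi^{\mp1})u^\pm$ vanishes exactly when its Wronskian with $v$ does. ∎

### 2.3. The exact identity

When its denominator is nonzero, define
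$$
X=\frac{-i\,W[v,f]}{\tilde\sigma\,W[f,u^+]}. \tag{2.6}
$$

**Proposition 2.2.** Suppose that $s\in\mathbb Z$, $\operatorname{Re}\theta>0$, $X$ is defined, and $u^+$ is ingoing. Then
$$
(\xi^{-1}\tau^--1)\big(1-2e^{2\pi i\beta}\xi X\sin\pi\theta\big)=8X\sin^2(\pi\theta)\sin(4\pi Mk). \tag{2.7}
$$

*Proof.* Since $W[v,u^+-u^-]=0$, we can write $u^+-u^-=\sigma v$. Put $b=e^{2\pi i\beta}$.

**The event horizon.** Because $u^+$ is ingoing and $\det\mathcal M=1$, there is a number $\nu$ with
$$
\mathcal Mu^+=\xi^{-1}u^+,\qquad \mathcal Mv=\xi v+\nu u^+ .
$$
Thus $\mathcal M^{-1}u^+=\xi u^+$ and $\mathcal M^{-1}v=\xi^{-1}v-\nu u^+$. Applying this to $u^-=u^+-\sigma v$ gives
$$
\tau^-=\xi+\sigma\nu . \tag{2.8}
$$
Next expand $2kf=W[v,f]\,u^++W[f,u^+]\,v$, and compare the coefficients of $u^+$ in $\mathcal Mf=\xi f$. This gives $\nu W[f,u^+]=(\xi-\xi^{-1})W[v,f]$, that is,
$$
\nu=2\tilde\sigma X\sin\pi\theta . \tag{2.9}
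$$

**Infinity.** By (2.4), $\mathcal Nu^+=bu^-$. Invariance of the Wronskian then gives $\mathcal Nv=b^{-1}v+\tilde\sigma u^-$. In the basis $(u^+,v)$,
$$
\mathcal Nu^+=bu^+-b\sigma v,\qquad \mathcal Nv=\tilde\sigma u^++(b^{-1}-\sigma\tilde\sigma)v .
$$

**The inner horizon.** The product $\mathcal M^{-1}\mathcal N$ is conjugate to the monodromy at $r_-$, so its trace is $-2\cos\pi\theta_-$. Computing the trace from the formulas above, we obtain
$$
b\xi+(b\xi)^{-1}+\sigma(b\nu-\xi^{-1}\tilde\sigma)=-2\cos\pi\theta_- .
$$
Now $b\xi=-e^{i\pi(\theta+4Mk-2s)}$. Together with (2.3) and $s\in\mathbb Z$, this yields
$$
\sigma(\xi^{-1}\tilde\sigma-b\nu)=4\sin(\pi\theta)\sin(4\pi Mk).
$$
Multiply by $\nu/\tilde\sigma$ and substitute (2.8) and (2.9). ∎

## 3. Quantization near the cut

### 3.1. Momentum geometry

Factoring the cubic in $q$ gives $\operatorname{Re}\zeta=|r_0|/2>0$ and $|\zeta|^2=r_0^2+a^2>a^2$. Also $r_-<a<r_+$, since $r_-r_+=a^2$.

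Choose a simple arc $\Gamma$ from $\zeta$ to $\bar\zeta$ that is symmetric under conjugation. We require that, apart from its endpoints, it lie in $\{\operatorname{Re}r>0,\ |r|>|\zeta|\}$, and that it meet the real axis only at a point $x_3>r_+$. Fix also $x_1\in(r_0,0)$.

On the complement of $[r_0,0]\cup\Gamma$, let $p=\sqrt q/\Delta$ be the branch with $p\to1$ at infinity. It satisfies $p(\bar r)=\overline{p(r)}$. Put
$$
G=\{\operatorname{Im}r>0,\ \operatorname{Re}r<0\}\cup\{\operatorname{Im}r>0,\ |r|<a\},\qquad h(r)=\operatorname{Re}\int_0^rp\,dr .
$$
The domain $G$ is simply connected and contains no zero or pole of $p$.

Follow the upper side of the real axis from left to right. The argument of $p$ drops by $\pi/2$ at each zero of $q$ and rises by $\pi$ at each pole. Hence:

| Interval | $(-\infty,r_0)$ | $(r_0,0)$ | $(0,r_-)$ | $(r_-,r_+)$ | $(r_+,x_3)$ |
|---|---|---|---|---|---|
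| $\arg p$ | $0$ | $-\pi/2$ | $-\pi$ | $0$ | $\pi$ |

In particular, this branch of $\sqrt q$ is the one used in (1.5).

**Lemma 3.1.** In $G$ we have $-\pi<\arg p<0$. There are $c>0$ and $x_2\in(r_-,a)$ with $h(x_2)=c$ such that $\{h=c\}\cap G$ is a graph $\operatorname{Im}r=Y(\operatorname{Re}r)$ over $(-\infty,x_2)$. Moreover, $Y(x)\to0$ as $x\to x_2$, and $Y(x)\to\infty$ as $x\to-\infty$.

*Proof.* **The sign of the momentum.** On the arc $r=ae^{i\phi}$, $0<\phi\le\pi/2$, we have $\Delta=2r(a\cos\phi-M)$, and therefore
$$
p^2=\frac{a^2}{(M-a\cos\phi)^2}\Big(\cos^2\phi+\frac{M-a\cos\phi}{2a}\,e^{-i\phi}\Big).
$$
Thus $-\phi/2\le\arg p<0$ on this arc. It follows that
$$
\partial_\phi h=-a|p|\sin(\phi+\arg p)<0. \tag{3.1}
$$
On the ray $r=iy$, $y\ge a$, we have
$$
q=y^2(y^2-a^2)+2iMa^2y,\qquad -\Delta=y^2-a^2+2iMy .
$$
Hence $0<\arg q\le\arg(-\Delta)\le\pi/2$, and $\arg p=\frac12\arg q-\arg(-\Delta)$ lies in $(-\pi/2,0)$.

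The function $\arg p$ is bounded and harmonic in $G$. Its boundary values lie in $[-\pi,0]$ and are not constant. The maximum principle gives the first assertion.

**The level curve.** Since $\operatorname{Im}p<0$, the function $h$ increases strictly upward along vertical lines in $G$. In particular $h(ia)>0$, and (3.1) gives $h\ge h(ia)$ on the arc.

By the table, $h\le0$ on $(-\infty,r_-)$, and $h$ increases from $-\infty$ to $h(a)$ on $(r_-,a]$. Choose $0<c<h(ia)$, and let $x_2\in(r_-,a)$ satisfy $h(x_2)=c$.

For $x<x_2$, the vertical slice of $G$ over $x$ starts with $h<c$ and ends with $h>c$. When $x<0$, the latter follows from
$$
h=\operatorname{Re}r+2M\log|r|+O(1)\qquad(r\to\infty).
$$
So each slice contains exactly one point with $h=c$. The same expansion gives $Y\to\infty$ as $x\to-\infty$. Finally $h>c$ above $x_2$, which gives $Y\to0$ as $x\to x_2$. ∎

Let $\Lambda$ be the union of this graph, its mirror image, and $x_2$. It is a regular unbounded trajectory of $dr/dt=i/p$. It separates $r_0,0,r_-$, on its left, from $r_+,\zeta,\bar\zeta$, on its right.

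### 3.2. Comparison paths

Call an oriented path *progressive for $\pm p$* if $\operatorname{Re}(\pm p\,dr)\ge c_0|p|\,|dr|$ along it, for some $c_0>0$.

**Lemma 3.2.** In the upper half-plane, avoiding $\Gamma$, there are

(a) a path from $-\infty$ to $x_2$ that is progressive for $p$;

(b) a path from $+\infty$ to $x_2$ that is progressive for $-p$;

(c) a path from $+\infty$ to $x_1$ that is progressive for $-p$.

Each begins with a horizontal ray. Their mirror images have the same properties in the lower half-plane.

*Proof.* At large height, horizontal lines pass above $\Gamma$ and satisfy $\operatorname{Re}p>|p|/2$. The solution of $dr/dt=i/p$ with $r(0)=x_2$ follows $\Lambda$, and reaches such a height at some time $t_0$.

For small $\varepsilon>0$, the solutions of $dr/dt=(i\pm\varepsilon)/p$ with $r(0)=x_2$ stay in $G$ for $0<t\le t_0$ and end near the same point. Along them, $\operatorname{Re}(p\,dr)=\pm\varepsilon\,dt$. Continue them horizontally to $\pm\infty$ and reverse the orientation. This gives (b) and (a).

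For (c), come in horizontally at large height and descend vertically to $x_1$. On the closed vertical segment, $\operatorname{Im}p<0$. ∎

We also need to control the level curves to the right of $\Lambda$. For $\operatorname{Im}r\ge0$, $r\neq r_\pm$, put
$$
H(r)=\Big|\operatorname{Re}\int_\zeta^rp\,dr\Big|,\qquad H(\bar r)=H(r),
$$
where the path lies in the upper half-plane and $p$ is continued along it. A turn around $\zeta$ changes only the sign of the integral, so $H$ is well defined.

The function $H$ is continuous, vanishes at $\zeta$ and $\bar\zeta$, and tends to infinity at $r_+$. Since $p$ is real on $(x_2,\infty)$, the reflected definition agrees with harmonic continuation. Thus, to the right of $\Lambda$, $H$ is constant along trajectories of $dr/dt=i/p$.

**Lemma 3.3.** Let $J$ be an open subinterval of $(x_2,r_+)$ or of $(r_+,\infty)$ on which $H>0$. Let $S$ be a real primitive on $J$ of an analytic branch of $\sqrt q/\Delta$. Then the inverse function $r(S)$ extends holomorphically to the strip $\operatorname{Re}S\in S(J)$. It omits $r_\pm$ and the zeros of $q$. Furthermore, $w>0$.

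*Proof.* **The extension.** Continue the solution of $dr/dS=\Delta/\sqrt q$ along a vertical line in the $S$-plane. The resulting trajectory cannot cross $\Lambda$, by uniqueness for this differential equation. Along it $H$ is a positive constant. It therefore stays a positive distance from $r_\pm$ and from all zeros of $q$. So $\Delta/\sqrt q$ is bounded on it, and the continuation never stops.

**The sign of $w$.** On $(x_2,r_+)$ we have $H=|h-w/2|$ and $h>c$. Suppose that $w\le2c$. Then the first part applies with $J=(x_2,r_+)$, and the strip is a half-plane.

The residue of $p$ at $r_+$ is $-1/(2\kappa)$, so $e^{-2\kappa S}$ is a local coordinate there. Hence $r(S)$ has period $\pi i/\kappa$ for large $\operatorname{Re}S$, and thus on the whole half-plane. Letting the starting point tend to $x_2$ shows that $\Lambda$ is a closed trajectory. This is false, so $w>2c>0$. ∎

### 3.3. Wronskian calculations

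For the rest of this section and in Section 4, we take $A=A_j$, $|k|$ large and $|\arg k|\le\delta$. Here $\delta\in(0,\pi/8)$ is so small that Lemma A.1 applies on the paths of Lemma 3.2 and on real intervals. Then $\operatorname{Re}\theta>0$.

Outside small fixed discs around the zeros of $q$, choose the branch
$$
P=kp\Big(1+\frac{q_1}{kq}+\frac{q_2}{k^2q}\Big)^{1/2}=kp+\frac{q_1}{2\Delta\sqrt q}+O(|k|^{-1}). \tag{3.2}
$$
The last estimate is uniform on compact sets avoiding $r_\pm$. Since $\sqrt q<0$ at $r_\pm$, the residues of $P$ are exactly
$$
\operatorname{Res}_{r_-}P=\theta_-/2,\qquad \operatorname{Res}_{r_+}P=-\theta/2. \tag{3.3}
$$

Let $\mathcal S_\uparrow$ and $\mathcal S_\downarrow$ be the primitives of $P$ in the upper and lower half-planes, with $\Gamma$ and the discs removed. Normalize them to equal $kr+\beta\log r+o(1)$ at infinity, with the principal logarithm. In each of these two regions, take the branch of $(k/P)^{1/2}$ that tends to $1$. Finally, put
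$$
\Phi=\frac1{2\pi i}\oint_\Gamma P\,dr,
$$
where the loop runs counterclockwise around $\Gamma$ and does not enclose $r_+$.

**Proposition 3.4.** We have $W[v,f]\ne0$, and
$$
\xi^{\pm1}\tau^\pm\simeq-e^{\pm2\pi i\Phi}. \tag{3.4}
$$

*Proof.* **The first Wronskian.** Apply Lemma A.1 to $v$ on $[x_3,\infty)$ and to $f$ on $(r_+,x_3]$. Across $\Gamma$ the function $P$ changes sign. Thus, at $x_3$,
$$
v\simeq(k/P)^{1/2}e^{-\mathcal S_\uparrow}\big|_{x_3+0},\qquad f\simeq c_f\,(-k/P)^{1/2}e^{-\mathcal S_\uparrow}\big|_{x_3-0}.
$$
Here $c_f\neq0$ is independent of $r$, and both square roots have positive real part. The logarithmic derivatives of $v$ and $f$ are $\simeq-P(x_3+0)$ and $\simeq P(x_3+0)$. Hence
$$
W[v,f]\simeq2k\,c_f\,e^{-\mathcal S_\uparrow(x_3+0)-\mathcal S_\uparrow(x_3-0)}\ne0. \tag{3.5}
$$

**The monodromy coefficients.** Continuing both solutions in (2.5) to $x_2$ gives
$$
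2k\tau^+=W[v_\downarrow,u^+_\uparrow](x_2),\qquad 2k\tau^-=W[v_\uparrow,u^-_\downarrow](x_2).
$$
Lemma A.1 applies on the paths (a) and (b) and on their mirror images. At $x_2$ it gives
$$
u^+_\uparrow\simeq(k/P)^{1/2}e^{\mathcal S_\uparrow},\qquad u^-_\downarrow\simeq(k/P)^{1/2}e^{\mathcal S_\downarrow},\qquad v_\bullet\simeq(k/P)^{1/2}e^{-\mathcal S_\bullet}\quad(\bullet=\uparrow,\downarrow).
$$
The two branches of $(k/P)^{1/2}$ agree at $x_2$, since $\arg p(x_2)=0$ from both sides. Therefore $\tau^\pm\simeq e^{\pm(\mathcal S_\uparrow-\mathcal S_\downarrow)(x_2)}$.

The difference $(\mathcal S_\uparrow-\mathcal S_\downarrow)(x_2)$ is the integral of $P$ counterclockwise around $\Gamma$ and $r_+$. By (3.3) it equals $2\pi i\Phi-\pi i\theta$. This proves (3.4). ∎

### 3.4. Identification of the action

The spin term in $q_1$ is a logarithmic derivative. Put
$$
E=\frac{r^2+a^2+\sqrt q}{r^2+a^2-\sqrt q}.
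$$
Using $(r^2+a^2)^2-q=a^2\Delta$, we find
$$
\frac{(r^2+a^2)\Delta'-4r\Delta}{\Delta\sqrt q}=-\frac{E'}E,\qquad\text{and}\qquad E=1\text{ at the zeros of }q. \tag{3.6}
$$

**Lemma 3.5.** $\Phi=Tk+(2j+1)D+imF+O(|k|^{-1})$.

*Proof.* A large circle contributes $2\pi i\beta$ to the integral of $P$. By the residue theorem, (3.3) and (2.3),
$$
\Phi=\beta+\frac{\theta-\theta_-}2-\frac1{2\pi i}\oint_{[r_0,0]}P\,dr=4Mk-\frac1{2\pi i}\oint_{[r_0,0]}P\,dr .
$$
Insert (3.2) on a fixed loop, and then collapse the loop in each of the two explicit terms. On the upper side of $[r_0,0]$ we have $\sqrt q=-i\sqrt{-q}$, so
$$
\frac1{2\pi i}\oint_{[r_0,0]}P\,dr=kI-\frac1{2\pi}\int_{r_0}^0\frac{q_1\,dr}{\Delta\sqrt{-q}}+O(|k|^{-1}).
$$
On this interval, $\log E=-2i\arctan\big(\sqrt{-q}/(r^2+a^2)\big)$, which vanishes at both ends. By (3.6), the spin term therefore integrates to zero. The other two terms of $q_1$ give $(2j+1)D+imF$. ∎

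### 3.5. The quantization condition

*Proof of Theorem 1(i).* Take analytic logarithms of the error factors in (3.4). This gives analytic functions $\Phi_\pm$ such that
$$
\xi^{\pm1}\tau^\pm=-e^{\pm2\pi i\Phi_\pm},\qquad \Phi_\pm=Tk+(2j+1)D+imF+O(|k|^{-1}). \tag{3.7}
$$
By Lemma 2.1, $u^\pm$ is ingoing exactly when $\Phi_\pm=n+\frac12$ for an integer $n$.

Any solution of this equation lies within $O(n^{-1})$ of
$$
T^{-1}\big(n+\tfrac12-(2j+1)D-imF\big).
$$
For large $n$, Rouché's theorem gives exactly one solution $k_n^\pm$ there. Setting $\omega^\pm_{j,n}=-ik_n^\pm$ proves (1.4).

If $m\ne0$, both real parts tend to $-mF/T\neq0$. Exactly one of the two signs then satisfies $\pm\operatorname{Re}\omega^\pm_{j,n}\ge0$. ∎

Together with Lemma B.1, this argument also proves Theorem 1(ii) in the sector $|\arg k|\le\delta$.

## 4. Axisymmetric quantization

In this section $m=0$, and hence $s\in\mathbb Z$.

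### 4.1. The Wronskian ratio

**Proposition 4.1.** The ratio $X$ in (2.6) is defined, and
$$
X\simeq i\,e^{-\pi i\Phi}\,e^{-wk-(2j+1)w_1}. \tag{4.1}
$$

*Proof.* **The Wronskian $W[f,u^+]$.** Near $r_+$, the function $(-k/P)^{1/2}e^{-\mathcal S_\uparrow}$ is $(r-r_+)^{(1+\theta)/2}$ times a nonvanishing holomorphic function. So Lemma A.1 describes $f_\uparrow$ on $[x_2,r_+)$ with the same constant $c_f$ as in (3.5).

Passing above $r_+$ turns $(-k/P)^{1/2}$ into $i(k/P)^{1/2}$. At $x_2$ we therefore have $f_\uparrow\simeq ic_f(k/P)^{1/2}e^{-\mathcal S_\uparrow}$. Combining this with the estimate for $u^+_\uparrow$ gives
$$
W[f,u^+]\simeq2ik\,c_f. \tag{4.2}
$$

**The Stokes multiplier.** Continuing (2.5) through the lower half-plane gives $2k\tilde\sigma=W[v_\downarrow,v_\uparrow](x_1)$. We use the path (c) and its mirror image.

The boundary values of $P/k$ at $x_1$ are $-i\varpi$ from above and $i\varpi$ from below, where $\varpi\simeq|p(x_1)|$. The product of the two amplitudes is $1/\varpi$. Consequently,
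$$
\tilde\sigma\simeq i\,e^{-\mathcal S_\uparrow(x_1)-\mathcal S_\downarrow(x_1)}. \tag{4.3}
$$

**The exponent.** The two primitives agree at $x_3+0$, while $(\mathcal S_\uparrow-\mathcal S_\downarrow)(x_3-0)=2\pi i\Phi$. Thus (3.5), (4.2) and (4.3) give $X\simeq ie^{-\pi i\Phi-\Psi}$, where
$$
\Psi=\frac12\sum_{\bullet=\uparrow,\downarrow}\big(\mathcal S_\bullet(x_3+0)+\mathcal S_\bullet(x_3-0)-2\mathcal S_\bullet(x_1)\big).
$$

This is a sum of integrals of $P$ over fixed compact paths, so we may insert (3.2). Let $g$ be either $p$ or $q_1/(2\Delta\sqrt q)$. It changes sign across $\Gamma$ and is integrable at $\zeta$. In the upper half-plane we therefore have
$$
\int_{x_1}^{x_3+0}g\,dr+\int_{x_1}^{x_3-0}g\,dr=2\int_{x_1}^{\zeta}g\,dr .
$$
Since $q_1$ has real coefficients, the lower half-plane contributes the complex conjugate. Also $g$ is purely imaginary on $[x_1,0)$. Hence
$$
\Psi=wk+\operatorname{Re}\int_0^\zeta\frac{q_1\,dr}{\Delta\sqrt q}+O(|k|^{-1}).
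$$
By (3.6), the spin term contributes $-s\log|E(\zeta)/E(0)|=0$. The remaining term is $(2j+1)w_1$. ∎

### 4.2. The distance from the cut

*Proof of Theorem 2.* Positivity of $w$ was proved in Lemma 3.3.

**Symmetry.** By Lemma B.1, $A_j(\bar k)=\overline{A_j(k)}$. So complex conjugation takes (2.1) at $k$ to (2.1) at $\bar k$, and exchanges $u^+$ and $u^-$. By uniqueness, $k_n^-=\overline{k_n^+}$.

Write $k_n^\pm=\gamma_n\pm i\eta_n$. Then $\omega^\pm_{j,n}=\pm\eta_n-i\gamma_n$, and (1.4) gives $\eta_n=O(n^{-1})$. We now evaluate both sides of (2.7) at $k=k_n^+$.

**The left-hand side.** Cauchy's estimate applied to (3.7) gives $\Phi_-'=T+O(n^{-1})$ near $\gamma_n$. Since $\Phi_-(k_n^-)=n+\frac12$, we get
$$
\xi^{-1}\tau^--1=e^{-2\pi i(\Phi_-(k_n^+)-\Phi_-(k_n^-))}-1=4\pi T\eta_n\big(1+O(n^{-1})\big).
$$
At $k_n^+$ we have $\Phi=n+\frac12+O(n^{-1})$. Proposition 4.1 therefore gives
$$
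X=(-1)^ne^{-w\gamma_n-(2j+1)w_1}\big(1+O(n^{-1})\big).
$$
This is exponentially small, while $e^{2\pi i\beta}$, $\xi$ and $\sin\pi\theta$ are bounded. The second factor on the left of (2.7) is thus $1+O(|X|)$.

**The right-hand side.** Here $\theta=k/\kappa+s$ with $s\in\mathbb Z$. Put $\psi(k)=\sin^2(\pi k/\kappa)\sin(4\pi Mk)$. Its derivative is bounded in horizontal strips, so $\psi(k_n^+)=\psi(\gamma_n)+O(|\eta_n|)$. Identity (2.7) becomes
$$
4\pi T\eta_n\big(1+O(n^{-1})\big)=8X\psi(\gamma_n)+O(|X|\,|\eta_n|).
$$
The last term is absorbed on the left. This proves (1.6). We have not divided by $\psi$, so the estimate remains valid at its zeros. ∎

*Proof of Corollary 1.1.* Put $\varrho=I/T$, so that $0<\varrho<\frac13$. By (1.4) and (1.7),
$$
\Theta_n=\varrho n+\text{const}+o(1),\qquad \frac{\gamma_n}\kappa=\frac n{\kappa T}+\text{const}+o(1).
$$
By (1.6), $\eta_n$ is a positive multiple of $\cos(\pi\Theta_n)\sin^2(\pi\gamma_n/\kappa)$. This proves (i).

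Both $\varrho$ and $1/(\kappa T)$ are real-analytic functions of $a/M\in(0,1)$, since $I$ is a contour integral. Neither is constant: the first tends to $0$ as $a\to0$, and the second tends to $\infty$ as $a\to M$. Both are therefore irrational outside a countable set.

For such $a/M$, Weyl's theorem shows that $\Theta_n$ is equidistributed modulo $2$ and $\gamma_n/\kappa$ is equidistributed modulo $1$. Each sign of $\cos\pi\Theta_n$ then has density $\frac12$, and the indices with $\gamma_n\in\kappa\mathbb Z$ have density zero. This proves (ii). ∎

## 5. Absence of modes away from the cut

*Proof of Theorem 1(ii).* It remains to treat $\delta\le|\arg k|<\pi/2$, under the assumption $|\mu|=O(|k|)$. We take $\arg k>0$ and show that $u^+$ is not ingoing. The other case uses $u^-$ and the mirror image of the path below.

**The path.** In this proof, let $p$ be the branch of $\sqrt q/\Delta$ that is positive on all of $(r_+,\infty)$. Its primitive maps this interval increasingly onto $\mathbb R$. Hence $H$ has exactly one zero $x_4$ in $(r_+,\infty)$.

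Put $S=\int_{x_4}^rp\,dr$. By Lemma 3.3, the inverse $r(S)$ is holomorphic in both half-planes $\pm\operatorname{Re}S>0$. It is also holomorphic near $S=0$. On these sets it omits $r_\pm$ and the zeros of $q$.

Far to the left and right, $r(S)$ agrees with the local inverses at the two singular points. Thus, for some $c_1>0$,
$$
r-r_+\sim c_1e^{2\kappa S}\quad(\operatorname{Re}S\to-\infty),\qquad r=S-2M\log S+O(1)\quad(\operatorname{Re}S\to+\infty).
$$
Take $\chi=(\pi-\delta)/2$ and consider the path $t\mapsto r(te^{i\chi})$, $t\in\mathbb R$. It spirals out of $r_+$ with finite length, passes through $x_4$, and tends to infinity with $\arg r\to\chi$. Along it,
$$
\operatorname{Re}(kp\,dr)=\operatorname{Re}(ke^{i\chi})\,dt\le-|k|\sin(\delta/2)\,dt .
$$

**The two solutions.** On the part $t\ge0$, starting from infinity, Lemma A.1 gives a solution asymptotic to $e^{kr}r^\beta$. This exponential decays along the path, and $\arg k+\chi\in(\pi/2,\pi)$. By (2.4), the solution is $u^+$. Hence $(u^+)'/u^+\simeq P$ at $x_4$.

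On the part $t\le0$, starting from $r_+$, Lemma A.1 gives a solution $y$ asymptotic to a multiple of $(r-r_+)^{(1-\theta)/2}$. It satisfies $y'/y\simeq-P$ at $x_4$.

For large $|k|$ we have $\theta\notin\mathbb R$, so there are two Frobenius solutions without logarithms. Their ratio is asymptotic to $(r-r_+)^\theta$. This is unbounded along the spiral, because $\operatorname{Re}(\theta e^{i\chi})<0$. So $y$ has no component along the solution with exponent $(1+\theta)/2$, and it spans the space of ingoing solutions.

Finally, $W[y,u^+]\simeq2P\,y\,u^+\ne0$ at $x_4$. Therefore $u^+$ is not ingoing. ∎

## Appendix A. The WKB estimate

**Lemma A.1.** Fix a piecewise $C^1$ path that begins at $\infty$ or at $r_+$ and ends at a regular point. Assume that it stays a positive distance from $r_-$ and from the zeros of $q$, and that $\int(1+|r|)^{-3}|dr|<\infty$. Continue a branch of $p$ along it, and define $P$ by (3.2). Suppose that $|\mu|\le C|k|$ and that, for one choice of sign,
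$$
\operatorname{Re}(\pm kp\,dr)\ge c_0|k|\,|p|\,|dr|
$$
along the path. Then, for large $|k|$, equation (2.1) has a solution with
$$
y=(k/P)^{1/2}e^{\pm\int P\,dr}(1+\epsilon),\qquad y'\simeq\pm Py .
$$
Here $\epsilon=O(|k|^{-1})$ uniformly, and $\epsilon\to0$ at the initial end of the path.

*Proof.* By (3.2), $P\simeq kp$ uniformly on the path. So $\operatorname{Re}(\pm\int P\,dr)$ increases for large $|k|$.

We apply the Liouville–Green theorem [Ol, Ch. 6, Theorem 11.1]. On a path with this monotonicity, it gives a solution of the stated form for which $|\epsilon|$ and $|\epsilon'/P|$ are $O(e^{\mathcal V}-1)$. Here
$$
\mathcal V=\int\Big|P^{-1/2}\big(P^{-1/2}\big)''+\frac{d^2}{\Delta^2P}\Big|\,|dr|,
$$
with the integral taken from the initial end.

Away from $r_+$, the integrand is $O(|k|^{-1}(1+|r|)^{-3})$. Near $r_+$, write $P=g/(r-r_+)$, where $g/k$ is holomorphic and uniformly bounded above and below. The two terms in the integrand are then
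$$
-\frac1{4g\,(r-r_+)}+O(|k|^{-1})\qquad\text{and}\qquad\frac1{4g\,(r-r_+)}+O(|k|^{-1}).
$$
Their poles cancel, so $\mathcal V=O(|k|^{-1})$. The estimate for $y'$ follows because $P'/P^2=O(|k|^{-1})$ along the whole path. ∎

The exponential in Lemma A.1 tends to zero at the initial end. A solution with this behavior is unique up to a scalar. This identifies $y$ with a multiple of $u^\pm$, $v$ or $f$ in Sections 3 and 4.

## Appendix B. The angular eigenvalues

**Lemma B.1.** Fix an integer $N\ge1$. For $|\arg k|\le\pi/8$ and $|k|$ large, the spectrum of $L_k$ in the disc $|\mu|\le2Na|k|$ consists of $N$ algebraically simple eigenvalues
$$
\mu_j(k)=A_j+s=(2j+1)ak+O(1),\qquad 0\le j<N .
$$
They are analytic in $k$. If $m=0$, then $\mu_j(\bar k)=\overline{\mu_j(k)}$.

*Proof.* **Convergence of resolvents.** Write $ak=te^{i\vartheta}$ and $y=\sqrt t\,z$. The operator $t^{-1}L_k$ is unitarily equivalent to the operator $\mathcal L$ on $L^2(-\sqrt t,\sqrt t)$ with quadratic form
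$$
\int\Big(1-\frac{y^2}t\Big)|g'|^2+\Big(\frac{(m+sy/\sqrt t)^2}{t-y^2}+e^{2i\vartheta}y^2-\frac{2ise^{i\vartheta}y}{\sqrt t}\Big)|g|^2\,dy .
$$
For large $t$, the real part of the form of $\mathcal L+1$ is at least
$$
\frac12\int\Big(1-\frac{y^2}t\Big)|g'|^2+(1+y^2)|g|^2\,dy .
$$
We regard $(\mathcal L+1)^{-1}$ as an operator on $L^2(\mathbb R)$, by restriction and extension by zero.

Let $t_n\to\infty$ and $\vartheta_n\to\vartheta$, and let $\varphi_n\to\varphi$ weakly in $L^2(\mathbb R)$. The functions $g_n=(\mathcal L_n+1)^{-1}\varphi_n$ are bounded in $H^1_{\rm loc}$, and $\|yg_n\|$ is bounded. They are therefore precompact in $L^2$.

Any limit $g$ has $g',yg\in L^2$ and solves $(\mathcal L_\infty+1)g=\varphi$, where $\mathcal L_\infty=-\partial_y^2+e^{2i\vartheta}y^2$. Hence $g_n\to(\mathcal L_\infty+1)^{-1}\varphi$ strongly. Since the limiting resolvent is compact, the resolvents converge in norm.

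The spectrum of $\mathcal L_\infty$ consists of the eigenvalues $(2j+1)e^{i\vartheta}$ [Da]. They are algebraically simple, by continuity from $\vartheta=0$. Norm convergence now gives exactly $N$ simple eigenvalues in the disc, with $\mu_j=(2j+1)ak+o(|k|)$. Their Riesz projections $\Pi_j$ converge in norm after rescaling. Simplicity gives analyticity.

**The remainder.** In the variable $Z=\sqrt{ak}\,z$,
$$
L_k=ak(-\partial_Z^2+Z^2)-2is\sqrt{ak}\,Z+\partial_ZZ^2\partial_Z+\frac{(m+sz)^2}{1-z^2}.
$$
Let $e_j$ be the $j$th Hermite function. Since $Ze_j$ is a combination of $e_{j\pm1}$, some combination $\tilde e$ of $e_{j\pm1}$ solves
$$
(-\partial_Z^2+Z^2-2j-1)\tilde e=2isZe_j .
$$
Multiply $e_j(Z)+(ak)^{-1/2}\tilde e(Z)$ by a fixed cutoff in $C_c^\infty(-1,1)$ that equals $1$ near $z=0$. The resulting function $g$ satisfies
$$
\|(L_k-(2j+1)ak)g\|=O(1)\|g\|,\qquad \|\Pi_jg\|/\|g\|\to1 .
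$$
Applying $\Pi_j$ to the first estimate gives $\mu_j=(2j+1)ak+O(1)$.

**Symmetry.** If $m=0$, the map $g(z)\mapsto\overline{g(-z)}$ intertwines $L_k$ and $L_{\bar k}$. This gives the last assertion. ∎

## References

[BCC] E. Berti, V. Cardoso, M. Casals, *Eigenvalues and eigenfunctions of spin-weighted spheroidal harmonics in four and higher dimensions*, Phys. Rev. D 73 (2006), 024013.

[BCKO] E. Berti, V. Cardoso, K. D. Kokkotas, H. Onozawa, *Highly damped quasinormal modes of Kerr black holes*, Phys. Rev. D 68 (2003), 124018.

[BCY] E. Berti, V. Cardoso, S. Yoshida, *Highly damped quasinormal modes of Kerr black holes: a complete numerical investigation*, Phys. Rev. D 69 (2004), 124017.

[CLMR] A. Castro, J. M. Lapan, A. Maloney, M. J. Rodriguez, *Black hole scattering from monodromy*, Class. Quantum Grav. 30 (2013), 165005.

[CZ] G. B. Cook, M. Zalutskiy, *Modes of the Kerr geometry with purely imaginary frequencies*, arXiv:1607.07406.

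[Da] E. B. Davies, *Pseudo-spectra, the harmonic oscillator and complex resonances*, Proc. R. Soc. Lond. A 455 (1999), 585–599.

[GW] D. Gajic, C. M. Warnick, *Quasinormal modes on Kerr spacetimes*, arXiv:2407.04098.

[Ha1] Y. Hatsuda, *Systematic high overtone expansion of Kerr quasinormal modes*, arXiv:2610.38019.

[Ha2] Y. Hatsuda, *The Schwarzschild–Kerr crossover of high overtone quasinormal modes*, arXiv:2611.31394.

[Ho] S. Hod, *Bohr's correspondence principle and the area spectrum of quantum black holes*, Phys. Rev. Lett. 81 (1998), 4293.

[HZ] M. Hitrik, M. Zworski, *Overdamped QNM for Schwarzschild black holes*, arXiv:2406.15924.

[KH] U. Keshet, S. Hod, *Analytic study of rotating black-hole quasinormal modes*, arXiv:0705.1179.

[KM] K. Kubota, H. Motohashi, *Pole skipping, avoided crossing, and resonant excitation in Kerr quasinormal modes near algebraically special frequencies*, arXiv:2605.17840.

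[KN] U. Keshet, A. Neitzke, *Asymptotic spectroscopy of rotating black holes*, arXiv:0709.1532.

[KO] F. Klopp, I. Oltman, *The spectrum of the discrete Mathieu operator with nonreal coupling*, arXiv preprint, October 2026.

[Le] E. W. Leaver, *An analytic representation for the quasi-normal modes of Kerr black holes*, Proc. R. Soc. Lond. A 402 (1985), 285–298.

[Ma] A. Maassen van den Brink, *Analytic treatment of black-hole gravitational waves at the algebraically special frequency*, Phys. Rev. D 62 (2000), 064009.

[MN] L. Motl, A. Neitzke, *Asymptotic black hole quasinormal frequencies*, Adv. Theor. Math. Phys. 7 (2003), 307–330.

[Ol] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[St] T. Stucker, *Quasinormal modes for the Kerr black hole*, arXiv:2407.04612.

[Te] S. A. Teukolsky, *Rotating black holes: separable wave equations for gravitational and electromagnetic perturbations*, Phys. Rev. Lett. 29 (1972), 1114.

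[VC] D. J. Vickers, G. B. Cook, *Understanding solutions of the angular Teukolsky equation in the prolate asymptotic limit*, arXiv:2208.06259.
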